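\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathrm M}
\newcommand{\f}{\varphi}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Semistable sheaves on plane quartics]
{A short proof of the decomposition of the moduli spaces of semistable
sheaves on plane quartics}
\author{Claude}
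\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'ezet and Maican divided the moduli spaces of semistable plane sheaves of
dimension one and multiplicity four into nine strata, each a good quotient of
a set of matrices. We prove their theorem by one argument for all the strata,
without spectral sequences or nonreductive invariant theory. Two inequalities
determine the nine resolutions. A single polynomial map then detects
semistability and shows that the quotient maps are affine.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work on the complex projective plane $\PP^2=\PP(V)$, with coordinates
$x,y,z$. A sheaf with Hilbert polynomial $rt+\chi$, $r>0$, has
\emph{multiplicity} $r$ and \emph{slope} $\chi/r$. The semistable sheaves with
this polynomial have a projective moduli space $\M(r,\chi)$, which is
irreducible of dimension $r^2+1$ by a theorem of Le Potier \cite{LP}. After a
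twist we may suppose that $1\le\chi\le r$. The spaces with $r\le3$ are
described in \cite{LP}. The case $r=4$ was settled by Dr\'ezet and Maican
\cite{DM}, and our purpose is to give a short proof of their result.

\subsection{The decomposition of $\M(4,\chi)$}

Let $\f:\A\to\B$ be a morphism between direct sums of line bundles, viewed as
a matrix of forms. It is \emph{minimal} if no entry is a nonzero constant. If
$\OO(k-1)$ occurs in $\A$ and $\OO(k)$ occurs in $\B$, the submatrix going from
all the summands $\OO(k-1)$ to all the summands $\OO(k)$ is called a
\emph{linear block} of $\f$. We put
\[
h(\F)=\big(h^0(\F(-1)),\ h^1(\F),\ h^0(\F\otimes\Omega^1(1))\big).
\]
In the following table, $d$ lists the degrees of the diagonal entries of $\f$,
and the next column gives the sizes of its linear blocks.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|r@{$\ \to\ $}l|c|c|c|}
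\hline
row&$\chi$&$h(\F)$&$\A$&$\B$&$d$&blocks&codim.\\
\hline
(a)&1&$(0,0,0)$&$3\OO(-2)$&$\OO\oplus2\OO(-1)$&$2,1,1$&$2{\times}3$&0\\
(b)&1&$(0,1,1)$&$\OO(-1)\oplus\OO(-3)$&$2\OO$&$1,3$&$2{\times}1$&2\\
\hline
(c)&2&$(0,0,0)$&$2\OO(-2)$&$2\OO$&$2,2$&none&0\\
(d)&2&$(0,0,1)$&$\OO(-1)\oplus2\OO(-2)$&$2\OO\oplus\OO(-1)$&$1,2,1$&
$2{\times}1$, $1{\times}2$&1\\
(e)&2&$(1,1,3)$&$\OO(-3)$&$\OO(1)$&$4$&none&3\\
\hline
(f)&3&$(0,0,2)$&$2\OO(-1)\oplus\OO(-2)$&$3\OO$&$1,1,2$&$3{\times}2$&0\\
(g)&3&$(1,0,3)$&$2\OO(-2)$&$\OO(1)\oplus\OO(-1)$&$3,1$&$1{\times}2$&2\\
\hline
(h)&4&$(0,0,4)$&$4\OO(-1)$&$4\OO$&$1,1,1,1$&$4{\times}4$&0\\
(i)&4&$(1,0,4)$&$\OO(-1)\oplus\OO(-2)$&$\OO(1)\oplus\OO$&$2,2$&$1{\times}1$&1\\
\hline
\end{tabular}
\end{center}

\medskip

For each row, let $W$ be the set of injective minimal morphisms $\A\to\B$ all
of whose linear blocks have linearly independent maximal minors. The group
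$G=\Aut(\A)\times\Aut(\B)$, which is usually not reductive, acts on $W$.

\begin{theorem}[Dr\'ezet--Maican]\label{main}
Let $1\le\chi\le4$.
\begin{enumerate}
\item Every semistable sheaf $\F$ with Hilbert polynomial $4t+\chi$ has one of
the values $h(\F)$ listed for $\chi$. The semistable sheaves belonging to a
given row are exactly the cokernels of the elements of $W$.
\item These sheaves form an irreducible locally closed subset
$X\subset\M(4,\chi)$ of the listed codimension. The space $\M(4,\chi)$ is the
disjoint union of these strata. The first is open and the last is closed.
\item Give $X$ its reduced structure. Then $\rho:W\to X$,
$\f\mapsto[\Coker\f]$, is a good quotient by $G$. It is a geometric quotient
over the locus of stable sheaves. Outside rows {\rm(c)}, {\rm(h)} and
{\rm(i)}, this locus is all of $X$.
\end{enumerate}
\end{theorem}

In rows (a) and (f), \cite{DM} asks that the linear block be a stable Kronecker
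module. This agrees with our condition, by Lemma~\ref{kron}.

\subsection{Earlier proofs}

The proof in \cite{DM} takes most of the resolutions from Maican \cite{Ma},
who obtained them from the Beilinson complex. Three different arguments show
that no sheaf is missing, and one of them uses Le Potier's description of
$\M(4,4)$ as a blowing-up. The quotients are identified one stratum at a time
with the relative Beilinson spectral sequence. In most cases a quotient is
first constructed separately, by hand or by the theory of Dr\'ezet and
Trautmann \cite{DT}.

Part of the classification has since been simplified. Following \cite{LP},
Yuan \cite{Yu} and Choi and Chung \cite{CC} project the sheaf to a line and use
the fact that the splitting type of the direct image has no gaps. This gives
cohomology bounds and a stratification in every multiplicity \cite{CC}, and,
after a study of normal forms, the matrices for $\M(4,1)$ \cite{Yu}. The
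splitting type does not separate (c) from (d), and these arguments do not
address part (3) of the theorem.

\subsection{The present proof}

There are three steps.

First, semistability forces the diagonal and subdiagonal of the minimal
resolution to have positive degrees. The nine rows are then the eight ways of
writing $4$ as an ordered sum of positive integers, with $2+2$ counted twice.

Second, an unstable sheaf of multiplicity four, or its dual, has a
destabilizing quotient of multiplicity at most two. This leads to the
criterion by minors, which is the same in all rows.

Third, the criterion says that $W$ is the locus where one semi-invariant
polynomial map does not vanish. This makes $\rho$ affine. The other properties
of a good quotient pass directly from Simpson's parameter space to $W$, so no
quotient has to be constructed beforehand.

Several ingredients are borrowed. The inequalities of the first step are the
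counterpart, for minimal resolutions, of the absence of gaps mentioned above.
They occur in Beauville \cite[(1.10)]{Be} as a condition for smoothness of a
determinantal curve, and De Naeghel \cite{DN} characterizes the Betti numbers
of critical modules by conditions of the same kind. Lifting a destabilizing map
to the resolutions is a device of \cite{Ma} and \cite[5.2]{DM}. The comparison
with Simpson's space through local morphisms is the idea of \cite[3.1]{DM},
and is a form of Newstead's local universal property \cite[Chapter 2]{Ne}.

Section 2 recalls standard facts. Sections 3 and 4 prove Theorem~\ref{main}.
Section 5, which is not needed for the theorem, recovers some complements from
\cite{DM}. We do not treat the remaining geometric results of that paper, such
as the embedding of an open part of $\M(4,2)$ in a blowing-up.

\section{Preliminaries}

\subsection{Minimal resolutions}\label{res}

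The pure sheaves of dimension one on $\PP^2$ are exactly the sheaves with a
resolution
\[
0\lra\A=\bigoplus_{i=1}^n\OO(a_i)\overset{\f}{\lra}
\B=\bigoplus_{i=1}^n\OO(b_i)\lra\F\lra0,\qquad \F\ne0.
\]
One can take $\f$ minimal, and the resolution is then unique up to isomorphism
\cite[Theorem A and (1.5)]{Be}. This is the Auslander--Buchsbaum formula and
the uniqueness of minimal free resolutions, applied to the module
$\bigoplus_tH^0(\F(t))$. We always order the twists so that
$a_1\ge\dots\ge a_n$ and $b_1\ge\dots\ge b_n$.

If $a_i<b_i$ for all $i$, the Hilbert polynomial of $\F$ is
\begin{equation}\label{hilb}
\sum_{i=1}^n\ \sum_{a_i<k\le b_i}(t+k+1).
\end{equation}
So the multiplicity is $\sum(b_i-a_i)$, and the slope is the mean of the
numbers $k+1$ in this sum.

If $\f=\left(\begin{smallmatrix}\f'&*\\0&\f''\end{smallmatrix}\right)$ with
$\f'$ and $\f''$ square, then both have nonzero determinant, and the snake
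lemma gives
\begin{equation}\label{tri}
0\lra\Coker\f'\lra\F\lra\Coker\f''\lra0.
\end{equation}

\subsection{Duality}\label{dual}

For $\F$ as above, $\F^D=\mathcal Ext^1(\F,\omega_{\PP^2})$ is the cokernel of
the transpose ${}^t\f:\B^*(-3)\to\A^*(-3)$, and the other $\mathcal Ext$
sheaves vanish. Hence $\F^D$ is pure, with the same multiplicity as $\F$ and
the opposite slope, and $\F^{DD}\simeq\F$. Duality reverses short exact
sequences of pure sheaves of dimension one, so it preserves semistability.

\subsection{Kronecker modules}

Constant changes of bases act on the list of maximal minors of a matrix by
invertible linear substitutions. They therefore preserve linear independence
of these minors.

\begin{lemma}\label{kron}
Let $\lambda:m\OO(-1)\to(m+1)\OO$, with $m=1$ or $2$. The maximal minors of
$\lambda$ are linearly dependent if and only if $\lambda$ maps
$H\otimes\OO(-1)$ into $K\otimes\OO$ for some subspaces $0\ne H\subset\C^m$ and
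$K\subset\C^{m+1}$ with $\dim K\le\dim H$.
\end{lemma}

\begin{proof}
Given $H$ and $K$, enlarge $K$ so that $\dim K=\dim H$, and choose adapted
bases. A maximal minor omitting one of the rows that belong to $K$ is zero.

Conversely, the minors transform as the coordinates of a vector in
$\Lambda^m\C^{m+1}\simeq(\C^{m+1})^*$. If they are dependent, one of them
vanishes after a change of basis. For $m=1$ we are done. For $m=2$, unique
factorization shows that a $2\times2$ matrix of linear forms with zero
determinant has rows or columns that are dependent over $\C$. In the first
case we can take $\dim H=\dim K=2$, and in the second $\dim H=\dim K=1$.
\end{proof}

\subsection{Good quotients and Simpson's construction}\label{simpson}

An invariant morphism $\rho:W\to X$ is a \emph{good quotient} by $G$ if
\begin{enumerate}
\item[(Q1)] it is surjective, and disjoint closed invariant subsets have
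disjoint closed images;
\item[(Q2)] $\OO_X=(\rho_*\OO_W)^G$;
\item[(Q3)] it is affine.
\end{enumerate}
Then, for $U\subset X$ open, every invariant morphism on $\rho^{-1}(U)$ factors
uniquely through $U$. The quotient is \emph{geometric} if its fibres are
orbits.

We use the construction of $\M(4,\chi)$ in the following form
\cite[Section 4.3]{HL}. For $m\gg0$ there is an open subscheme $R$ of a Quot
scheme which parametrizes the semistable sheaves $\F$ with polynomial
$4t+\chi$, together with a basis of $H^0(\F(m))$. It carries a flat family, and
every flat family of such sheaves is locally a pull-back of this one. The
orbits of $\Gamma=\mathrm{GL}(4m+\chi)$ on $R$ are the isomorphism classes of
sheaves. The map $\pi:R\to\M(4,\chi)$ is a good quotient by $\Gamma$, and two
sheaves have the same image exactly when they have the same Jordan--H\"older
factors.

If $X\subset\M(4,\chi)$ is locally closed and reduced, then
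$\pi^{-1}(X)_{\rm red}\to X$ is again a good quotient. Only (Q2) needs
checking, and we may suppose that $X$ is closed in an affine open set
$\operatorname{Spec}E^\Gamma$, with preimage $\operatorname{Spec}E$. Let
$I\subset E$ be the radical ideal of $\pi^{-1}(X)$. Then $I^\Gamma$ is the ideal
of $X$, and $(E/I)^\Gamma=E^\Gamma/I^\Gamma$ because $\Gamma$ is linearly
reductive.

\section{The Resolutions}

\subsection{The nine types}\label{types}

\begin{proposition}\label{ineq}
The minimal resolution of a semistable sheaf of dimension one satisfies
$a_i<b_i$ for $1\le i\le n$, and $a_i<b_{i+1}$ for $1\le i<n$.
\end{proposition}

\begin{proof}
By minimality, the entry of $\f$ in row $k$ and column $l$ vanishes whenever
$b_k\le a_l$. If $b_i\le a_i$, the first $i$ columns vanish outside the first
$i-1$ rows, so $\det\f=0$, which is false.

If $b_{i+1}\le a_i$, the first $i$ columns vanish outside the first $i$ rows,
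and we get a sequence \eqref{tri}. By \eqref{hilb}, the subsheaf has slope at
least $a_i+2$, and the quotient has slope at most $b_{i+1}+1\le a_i+1$. This
contradicts semistability.
\end{proof}

Put $d_i=b_i-a_i$ and $e_i=b_{i+1}-a_i$. These numbers determine $\A$ and $\B$
up to a common twist. The proposition and the ordering of the twists give
\[
d_i\ge1,\qquad d_1+\dots+d_n=r,\qquad 1\le e_i\le\min(d_i,d_{i+1}).
\]
For $r\le2$, the only possible resolutions are therefore
\begin{equation}\label{small}
\begin{aligned}
p\,\OO(k-1)&\to p\,\OO(k),\ \ p=1,2,&&\text{of slope }k+1,\\
\OO(k-2)&\to\OO(k),&&\text{of slope }k+\tfrac12.
\end{aligned}
\end{equation}
For $r=4$ there are eight sequences $d$. All the $e_i$ equal $1$, except that
$e_1=2$ is also allowed when $d=(2,2)$. Each of the nine possibilities has
exactly one twist with $1\le\chi\le4$, and these are the rows of the table. We
call the row of a sheaf its \emph{type}. Up to twist, duality exchanges (a)
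with (f), exchanges (b) with (g), and fixes the other types.

The vector $h(\F)$ can be read from the resolution. In every row,
$h^0(\F(-1))=h^0(\B(-1))$ counts the summands $\OO(1)$ of $\B$, and
$h^1(\F)=h^2(\A)$ counts the summands $\OO(-3)$ of $\A$. The group
$H^1(\Omega^1(k))$ is $\C$ for $k=0$ and zero otherwise. So the map
$H^1(\A\otimes\Omega^1(1))\to H^1(\B\otimes\Omega^1(1))$ is given by constant
entries of $\f$, and it vanishes. Since $h^0(\Omega^1(k))$ is $0$ for $k\le1$
and $3$ for $k=2$, we get
\[
h^0(\F\otimes\Omega^1(1))=3\,\#\{i:b_i=1\}+\#\{i:a_i=-1\}.
\]
These are the listed values. For fixed $\chi$, they distinguish the types.

\subsection{Semistability}

The next proposition completes the proof of Theorem~\ref{main}(1).

\begin{proposition}\label{crit}
Let $\f:\A\to\B$ be injective and minimal, of one of the nine types. Then
$\F=\Coker\f$ is semistable if and only if $\f\in W$.
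\end{proposition}

\begin{proof}
Both conditions are invariant under transposition and twisting, by \ref{dual}.

Suppose that a linear block $\lambda$ has dependent maximal minors. The type is
not (h), because $\det\f\ne0$. In type (i) we have $\lambda=0$, and \eqref{tri}
gives a subsheaf of slope $3/2>1$. Otherwise we may assume, after transposing,
that $\lambda$ is the block $m\OO(-1)\to(m+1)\OO$ of type (b), (d) or (f). In
these types, the columns of $\f$ through $\lambda$ vanish outside $\lambda$.
Take $H$ and $K$ as in Lemma~\ref{kron}. As $\f$ is injective,
$\dim H=\dim K$, and \eqref{tri} gives a subsheaf of slope $1>\chi/4$. So $\F$
is unstable.

Conversely, suppose that $\f\in W$ and that $\F$ is unstable. The first or the
last Harder--Narasimhan factor of $\F$ has multiplicity at most two. By duality
we may assume that it is the last one. This is a semistable quotient $\F''$ of
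slope less than $\chi/4\le1$, and it has a resolution $\psi:\A''\to\B''$ from
the list \eqref{small}. Since $\Ext^1(\B,\A'')=0$, the surjection $\F\to\F''$
lifts to
\[
\alpha:\A\to\A'',\qquad\beta:\B\to\B'',\qquad\beta\f=\psi\alpha.
\]
Here $\beta\ne0$, and so $\alpha\ne0$ because $\det\f\ne0$. All the $b_i$ are
at least $-1$, so $k\ge-1$ in \eqref{small}. The bound on the slope leaves two
cases.

\emph{Case 1: $k=-1$.} Then $\OO(-1)$ occurs in $\B$, so the type is (a), (d)
or (g). In these types $\Hom(\A,\OO(-3))=0$, hence $\A''=p\,\OO(-2)$. Thus
$\alpha$ is a constant matrix $\alpha_0$ on the summands $\OO(-2)$, $\beta$ is a
constant matrix $\beta_0\ne0$ on the summands $\OO(-1)$, and both vanish on the
other summands. The linear block $\lambda:(m+1)\OO(-2)\to m\OO(-1)$ satisfies
$\beta_0\lambda=\psi\alpha_0$. As $\psi$ is injective,
$\rk\alpha_0\le\rk\beta_0$. The transposed equation shows that ${}^t\lambda$
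maps the image of ${}^t\beta_0$ into the image of ${}^t\alpha_0$. By
Lemma~\ref{kron}, $\f\notin W$, a contradiction.

\emph{Case 2: $\psi$ is a map $\OO(-2)\to\OO$.} Then $\F''=\OO_Q$ for a conic
$Q$. Its slope is $1/2$, so $\chi\ge3$. In type (g), $\beta$ is a single linear
form. It vanishes at some point of $Q$, so $\F\to\OO_Q$ is not surjective. In
types (f), (h) and (i), $\beta$ is a constant row $\beta_0\ne0$ on the summands
$\OO$, and $\alpha$ vanishes on the summands $\OO(-1)$. Hence
$\beta_0\lambda=0$ for the linear block $\lambda$. In a suitable basis,
$\lambda$ has a zero row, and so a zero maximal minor. This is again a
contradiction.
\end{proof}

\section{The Quotients}

\subsection{The strata}\label{strata}

We first check that the type of a semistable sheaf depends only on its point in
$\M(4,\chi)$. For odd $\chi$, all the sheaves are stable.

For $\chi=2$, a sheaf which is not stable is an extension of two semistable
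sheaves with polynomial $2t+1$. By \eqref{small}, these are structure sheaves
of conics. Since $H^1(\OO_Q)=0$ for a conic $Q$, the horseshoe lemma shows that
the type is (c). In particular, the sheaves of types (d) and (e) are stable.

For $\chi=4$, type (h) means that $\F(-1)$ has no cohomology. Consider an exact
sequence $0\to\F'\to\F\to\F''\to0$ of sheaves of slope $1$. As
$\chi(\F'(-1))=0$, the sheaf $\F(-1)$ has no cohomology if and only if the same
holds for $\F'(-1)$ and $\F''(-1)$. So the condition depends only on the
Jordan--H\"older factors.

The types therefore partition $\M(4,\chi)$ into subsets $X$. For fixed $\chi$,
the sum of the entries of $h(\F)$ increases strictly down the table, and it is
upper semicontinuous on $R$. By (Q1) for $\pi$, the union of any stratum with
the later ones is closed. Thus the strata are locally closed, the first is
open, and the last is closed.

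\subsection{Resolutions in families}

\begin{lemma}\label{spread}
Let $(\F_s)$ be a flat family of sheaves of dimension one on $\PP^2$, over a
reduced scheme $S$ of finite type. Assume that $h^0(\F_s(t))$ is independent of
$s$ for every $t$. Let $0\to\A\to\B\to\F_{s_0}\to0$ be a resolution by sums of
line bundles. Then there are a neighbourhood $U$ of $s_0$ and a morphism
$\sigma:U\to\Hom(\A,\B)$ such that each $\sigma(s)$ is injective with cokernel
$\F_s$.
\end{lemma}

\begin{proof}
We use cohomology and base change \cite[Section 5]{Mu} twice. Since $S$ is
reduced and $h^0$ is constant, the sections of $\F_{s_0}(t)$ extend to a
neighbourhood $U$ of $s_0$. So $\B\to\F_{s_0}$ extends to a map $\B_U\to\F_U$
on $\PP^2\times U$, which is surjective after shrinking $U$. Its kernel $\K$ is
flat over $U$, with fibres $\K_s=\ker(\B\to\F_s)$.

Now $H^1(\K_{s_0}(t))=H^1(\A(t))=0$, so the sections of $\K_{s_0}(t)$ also
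extend. After shrinking $U$ again, $\A\simeq\K_{s_0}$ extends to a surjection
$\A_U\to\K$. Each map $\A\to\K_s$ is then an isomorphism, since the ranks agree
and $\A$ is torsion free. The composite $\A_U\to\B_U$ defines $\sigma$.
\end{proof}

\subsection{The quotient map}\label{quot}

Fix a type, and let $\WW$ be the vector space of minimal morphisms $\A\to\B$.
For a linear block $\lambda$, let $\omega(\lambda)$ be the exterior product of
its maximal minors, taken in the exterior algebra of the space of forms of
their degree. The formula
\[
\delta(\f)=\det\f\otimes\bigotimes_\lambda\omega(\lambda)
\]
defines a polynomial map from $\WW$ to a finite dimensional vector space $T$,
and
\begin{equation}\label{delta}
W=\{\f\in\WW:\ \delta(\f)\ne0\}.
\end{equation}
The group $G$ preserves $\WW$, and multiplies $\det\f$ by nonzero constants.
Since $\f$ has no nonzero constant entries, the entries of positive degree of
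an element of $G$ do not affect the linear blocks. So $G$ acts on each block by
constant changes of bases, and it multiplies $\delta(\f)$ by nonzero scalars.
We obtain a $G$-invariant morphism
\[
\kappa:W\lra\PP(T),\qquad\f\longmapsto[\delta(\f)].
\]
This morphism is affine. Indeed, by \eqref{delta}, the preimage of a standard
chart of $\PP(T)$ is the locus in $\WW$ where one coordinate of $\delta$ does
not vanish.

The universal morphism on $\PP^2\times W$ is injective on each fibre, so its
cokernel is flat over $W$. By Proposition~\ref{crit}, it defines a surjective
$G$-invariant morphism $\rho:W\to X$.

\begin{theorem}\label{good}
The morphism $\rho$ is a good quotient by $G$. It is a geometric quotient over
the stable locus of $X$.
\end{theorem}

\begin{proof}
Let $S=\pi^{-1}(X)_{\rm red}$, so that $\pi:S\to X$ is a good quotient by
$\Gamma$. Let $\Sigma$ be the set of isomorphism classes of semistable sheaves
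of the given type. By \ref{res} and Proposition~\ref{crit}, $\Sigma$ is the set
of $G$-orbits in $W$. By \ref{simpson} and \ref{strata}, it is also the set of
$\Gamma$-orbits in $S$.

Near any point of $W$ there is a morphism $\tau$ to $S$ preserving the class in
$\Sigma$, by \ref{simpson}. Near any point of $S$ there is a morphism $\sigma$
to $W$ with the same property. To see this, apply Lemma~\ref{spread}, noting
that the type determines all the numbers $h^0(\F_s(t))$. Each $\sigma(s)$ is
minimal, for otherwise cancellation would give a minimal resolution of $\F_s$
with fewer summands. So $\sigma(s)\in W$, by Proposition~\ref{crit}.

Being closed and being a morphism are local properties. Composing with $\sigma$
and $\tau$ therefore shows two things.
\begin{itemize}
\item A subset of $\Sigma$ has closed preimage in $W$ if and only if it has
closed preimage in $S$.
\item Let $U\subset X$ be open. A map from the part of $\Sigma$ over $U$ to a
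variety $Y$ induces a morphism on $\rho^{-1}(U)$ if and only if it induces a
morphism on $\pi^{-1}(U)\subset S$.
\end{itemize}
The first statement carries (Q1) from $\pi$ to $\rho$. The second shows that
every $G$-invariant morphism $\rho^{-1}(U)\to Y$ factors uniquely through $U$.
Taking $Y=\C$ gives (Q2).

Taking $U=X$ and $Y=\PP(T)$ gives $\kappa=\bar\kappa\circ\rho$ for a morphism
$\bar\kappa:X\to\PP(T)$. Since $\kappa$ is affine and $\bar\kappa$ is
separated, $\rho$ is affine. This is (Q3).

Finally, a stable point of $X$ corresponds to one isomorphism class, so its
fibre is one orbit.
\end{proof}

Together with \ref{strata}, this proves Theorem~\ref{main}(3).

\subsection{The codimensions}

No factor of $\delta$ vanishes identically. For the determinant and the square
blocks, take diagonal matrices. For the other blocks, take
$\left(\begin{smallmatrix}x&y\end{smallmatrix}\right)$,
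$\left(\begin{smallmatrix}x&y&0\\0&x&y\end{smallmatrix}\right)$ or their
transposes. So $W$ is a nonempty open subset of $\WW$, and $X$ is irreducible.

Each stratum contains a stable sheaf. This needs proof only for (c), (h) and
(i), where we take respectively
\[
\begin{pmatrix}y^2&xz\\z^2&y^2\end{pmatrix},\qquad
\begin{pmatrix}y&z&0&0\\0&y&z&0\\0&0&y&z\\x&0&0&y\end{pmatrix},\qquad
\begin{pmatrix}y^2&z^3\\x&y^2\end{pmatrix}.
\]
The determinant is the irreducible quartic $y^4-xz^3$. Every nonzero subsheaf
of the cokernel therefore has multiplicity four, and the cokernel is stable.

Let $\F=\Coker\f$ be stable. The stabilizer of $\f$ is the group of units in
the algebra of endomorphisms of the complex $\A\to\B$. This algebra maps onto
$\End(\F)=\C$, with kernel the space of homotopies $\Hom(\B,\A)$. Writing
$c=\dim\Hom(\B,\A)$, we see that the orbit of $\f$ has dimension $\dim G-1-c$.
In every row $a_j\le b_i$ for all $i$ and $j$, so $c$ is also the number of
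entries of degree zero. Hence $\dim W=\dim\Hom(\A,\B)-c$, and
\[
\dim X=\dim\Hom(\A,\B)-\dim G+1.
\]
The values are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
type&(a), (f)&(b), (g)&(c)&(d)&(e)&(h)&(i)\\
\hline
$\dim\Hom(\A,\B)$&36&26&24&37&15&48&25\\
$\dim G$&20&12&8&22&2&32&10\\
$\dim X$&17&15&17&16&14&17&16\\
\hline
\end{tabular}
\end{center}
As $\dim\M(4,\chi)=17$, this completes the proof of Theorem~\ref{main}.
\qed

\section{Description of the Strata}

The statements of this section are also due to Dr\'ezet and Maican. We deduce
them from the preceding proof.

Each stratum is smooth at its stable points. Indeed, over the stable locus
$\pi$ is a principal bundle in the \'etale topology
\cite[Corollary 4.3.5]{HL}. Composing its local sections with $\sigma$ gives
\'etale local sections of $\rho$. The completed local ring of $X$ is thus a
retract of a completed local ring of the smooth variety $W$, and so it is
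formally smooth.

\subsection{Euler characteristics one and three}

\begin{proposition}
The strata {\rm(b)} and {\rm(g)} are isomorphic to the universal quartic
$\{(C,P):P\in C\}\subset\PP(S^4V^*)\times\PP^2$. The sheaves of type {\rm(b)}
are the kernels of the surjections $\OO_C(1)\to\OO_P$.
\end{proposition}

\begin{proof}
In type (b), the linear block defines a point $P$ and has cokernel
$\mathcal I_P(1)$. The other column gives the section $\det\f$ of
$\mathcal I_P(4)$, which can be any nonzero section. This describes the
sheaves. Up to the Segre embedding, $\kappa(\f)=(C,P)$. So $\bar\kappa$ is a
bijective morphism onto the universal quartic, which is smooth. It is an
isomorphism by Zariski's main theorem. For (g), transpose the matrices.
\end{proof}

\subsection{Euler characteristic two}

In the same way, $\bar\kappa$ identifies the stratum (e), which consists of the
sheaves $\OO_C(1)$, with $\PP(S^4V^*)$. By \ref{strata} and \eqref{tri}, a
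sheaf of type (c) fails to be stable exactly when its matrix is equivalent to a
triangular one. The first two strata can also be treated together.

\begin{theorem}
Take $\A$, $\B$ and $G$ as in row {\rm(d)}. Let $W'$ be the set of all
injective morphisms $\A\to\B$ with semistable cokernel, minimal or not. Then
the union of the strata {\rm(c)} and {\rm(d)} is a good quotient of $W'$ by
$G$.
\end{theorem}

\begin{proof}
Write $\f=\left(\begin{smallmatrix}u&q\\ \epsilon&v\end{smallmatrix}\right)$,
where $\epsilon\in\C$, $u$ and $v$ are the linear blocks, and $q$ is a
$2\times2$ matrix of quadratic forms. As in \cite[4.3]{DM}, put
$\Delta=\epsilon q-uv$. If $\epsilon\ne0$, then $\f$ is equivalent to the
direct sum of $\Delta$ and the identity of $\OO(-1)$. Hence the orbits in $W'$
are the isomorphism classes of types (c) and (d). Lemma~\ref{spread} applies to
this class of sheaves. The proof of Theorem~\ref{good} then works as soon as we
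have an invariant affine morphism on $W'$.

A $2\times2$ matrix of quadratic forms is semistable for
$\mathrm{SL}(2)\times\mathrm{SL}(2)$ exactly when its rows are linearly
independent and so are its columns \cite{Ki}. Let $N$ be the projective good
quotient of the set of these matrices. We claim that $W'$ is the locus where
$\det\f\ne0$ and $\Delta$ is semistable. For $\epsilon\ne0$ this follows from
$\det\Delta=\pm\epsilon\det\f$, and for $\epsilon=0$ it is
Proposition~\ref{crit}. Therefore
\[
W'\lra\PP(S^4V^*)\times N,\qquad\f\longmapsto([\det\f],[\Delta])
\]
is affine. It is invariant because it is so on the dense open set
$\epsilon\ne0$.
\end{proof}

\subsection{Euler characteristic four}

\begin{proposition}
A sheaf of type {\rm(h)} fails to be stable if and only if its matrix is
equivalent to a block triangular one with two square diagonal blocks. A sheaf
of type {\rm(i)}, with matrix
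$\left(\begin{smallmatrix}q&f\\ \ell&q'\end{smallmatrix}\right)$, fails to be
stable if and only if the linear form $\ell$ divides $q$ or $q'$.
\end{proposition}

\begin{proof}
In type (i), the orbit contains a matrix with $q=0$ exactly when $\ell$ divides
$q$, and likewise for $q'$. So in both types the condition gives, by
\eqref{tri}, a proper subsheaf of slope $1$.

Conversely, suppose that $\F$ is not stable. In type (h), it is an extension of
two pure sheaves whose twists by $\OO(-1)$ have no cohomology, by
\ref{strata}. Their minimal resolutions have $b_i\le0$ and $a_i\ge-1$, so they
have the form $m\OO(-1)\to m\OO$. The horseshoe lemma gives the required
matrix.

In type (i), some Jordan--H\"older factor has $b_1\ge1$. For this factor there
are at most three numbers $k+1$ in \eqref{hilb}. Their mean is $1$, and the
largest is at least $2$. By Proposition~\ref{ineq}, consecutive intervals
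$a_i<k\le b_i$ overlap. So the numbers are $2,1,0$ and $n=1$. The factor is
thus $\OO_C(1)$ for a cubic $C$, and the other factor is $\OO_L$ for a line
$L$. As $H^1(\OO_C(1))=H^1(\OO_L(-1))=0$, the horseshoe lemma applies in either
order. It gives a matrix with $q'=0$ or $q=0$.
\end{proof}

\end{document}
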